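# Random field induced order in two dimensions: a short proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford and Ruszel proved that the XY model on $\mathbb Z^2$ in a weak Gaussian field along $e_2$ orders along $e_1$ at low temperature. We give a short proof of their theorem. The main point is that, on a half circle, the Hamiltonian is convex in the $e_2$-components of the spins. One linear interpolation then replaces the surgery on contours. The proof also gives slightly better bounds and works in every dimension $d\ge2$.

## 1. Introduction

Let $(\alpha_x(\omega))_{x\in\mathbb Z^2}$ be independent standard Gaussians and let $\Lambda\subset\mathbb Z^2$ be finite. A configuration consists of spins $\sigma_x=(u_x,v_x)\in\mathbb S^1$, with $\sigma_x=e_1$ for $x\notin\Lambda$. For a nearest-neighbour edge $b=\{x,y\}$ write $\nabla_bf=f_y-f_x$; the orientation will not matter. The Hamiltonian is
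$$H(\sigma)=\frac12\sum_{b\cap\Lambda\ne\varnothing}|\nabla_b\sigma|^2-\varepsilon\sum_{x\in\Lambda}\alpha_xv_x .$$
The Gibbs measure $\mu$ is proportional to $e^{-\beta H}\prod_{x\in\Lambda}d\sigma_x$, where $d\sigma_x$ is arc length. Its expectation is written $\langle\cdot\rangle$ or $\langle\cdot\rangle_\Lambda$.

Let $L$ be the least power of two with $L\ge\varepsilon^{-1}|\log\varepsilon|^{-1/2+1/64}$. Put
$$Q_L(z)=z+\{0,\dots,L-1\}^2,\qquad M_z=L^{-2}\sum_{x\in Q_L(z)}\sigma_x .$$
The *$L$-blocks* are the squares $Q_L(z)$ with $z\in L\mathbb Z^2$, and a union of them is *$L$-measurable*.

Let $\Lambda_N\uparrow\mathbb Z^2$ be a deterministic sequence, possibly depending on $L$, of rectangles or finite $L$-measurable sets. This covers both squares and the $L$-measurable van Hove sequences of [C2].

**Theorem 1** (Crawford–Ruszel [CR, Theorem 1.1]). *For every $\xi\in(0,1)$ there are $\varepsilon_0(\xi)>0$ and an event $\Omega_0$ of probability one with the following property. For all $\omega\in\Omega_0$ and $\varepsilon\in(0,\varepsilon_0)$ there are an $L$-measurable set $\mathbb D_\omega$ and an integer $N_0$ such that:*

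*(a) $|\mathbb D_\omega\cap\Lambda_N|\le e^{-|\log\varepsilon|^{1/2}}|\Lambda_N|$ for all $N\ge N_0$;*

*(b) $|\langle M_z\rangle_{\Lambda_N}-e_1|\le\xi$ for all $N$, all $z$ with $Q_L(z)\cap\mathbb D_\omega=\varnothing$, and all $\beta\ge\beta_0(\varepsilon)$, where $\beta_0$ does not depend on $\omega$.*

In [CR] the density bound is $Ce^{-c|\log\varepsilon|^\delta}$ for some $\delta>0$. Here $C=c=1$ and $\delta=\frac12$.

**Previous work.** Crawford proved ordering for a Kac version of the model [C1], and then for the nearest-neighbour model on $\mathbb Z^3$ [C2]. To my knowledge, [CR] contains the only proof on $\mathbb Z^2$. That proof uses:

- two coarse-graining scales and a nonlinear change of variables;
- a four-stage surgery at the boundary of a contour;
- Feynman–Kac and heat kernel estimates for a random elliptic equation;
- multiscale supremum bounds for Gaussian fields, and ten regularity conditions on the disorder.

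**What is new.** The proof below needs none of this machinery. It uses one scale and one condition on the disorder, and yields the following stronger statement. Call a finite set $\Lambda$ *admissible* if its intersection with each $\ell$-block is a rectangle or is empty.

**Theorem 2.** *For every $\zeta\in(0,1)$ there are an integer $K$ and $a>0$ such that the following holds for all small $\varepsilon$. Let $\ell$ be the least power of two with $\varepsilon\ell\sqrt{\log\ell}\ge K^3$. Each $\ell$-block $B$ can be declared clean or dirty, by a rule depending only on $(\alpha,K,\ell)$, so that:*

*(i) $\mathbb P(B\text{ is dirty})\le\ell^{-a}$;*

*(ii) if $B$ is clean, $\Lambda$ is admissible and $\beta\ge\ell^2$, then $\sum_{x\in B}\langle|\sigma_x-e_1|^2\rangle_\Lambda\le5\zeta|B|$.*

Thus the density in Theorem 1 is at most a positive power of $\varepsilon$, with exponent depending on $\xi$. One can also take $\beta_0=C(\xi)\varepsilon^{-2}|\log\varepsilon|^{-1}$, whereas [CR] state $\varepsilon^{-2}|\log\varepsilon|^{-1+\kappa}$ for any $\kappa>0$. Section 8 treats all $d\ge3$. I know of no earlier proof for the nearest-neighbour model when $d\ge4$.

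**Plan.** After completing a square, $H$ is a sum of nonnegative edge energies $\frac12D_b$, up to a constant and a small error. There are three main steps.

1. The identity $(\sigma_y-\sigma_x)\cdot(\sigma_x+\sigma_y)=0$ shows that small $D$ forces the spins to be near $\pm e_1$ (Section 3).
2. If the spins near a region lie in the right half circle, a convex interpolation removes the energy $D$ of that region (Section 4).
3. By Griffiths' inequality, forcing spins into that half circle costs at most a factor $2$ per site (Section 5).

A standard Peierls argument finishes the proof.

**Credit.** The length scale, the use of a regularized Green function to complete the square, and the Peierls scheme with dirty regions come from [C2, CR]. The continuum form of the convexity is known in micromagnetics; see for example [MY]. Lemma 4 uses the device of Modica and Mortola [MM]. Treating the signs of XY spins as an Ising model is classical; see [BLU]. The only results we quote are Gaussian concentration and the connectedness of exterior boundaries.

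**Conventions.** The letters $C,c,C_1,C_2,C_3$ and the constants implicit in $\asymp$ are positive and absolute. In particular, **they do not depend on $K$**. The integer $K\ge2$ is chosen in Section 6. We define $\ell$ as in Theorem 2 and take $\varepsilon$ so small that $\log\ell\ge K^{42}$. The volume $\Lambda$ is always admissible.

"Block" means $\ell$-block, and distances between sites are in the sup norm. For a finite union of blocks $U$, the set $U^+=\{x:\operatorname{dist}(x,U)\le\ell\}$ is again a union of blocks.

## 2. The disorder

Let $\Delta f(x)=\sum_{y\sim x}(f_y-f_x)$ and $T=1+\Delta/8$. Define
$$g=\frac\varepsilon8\sum_{0\le n<\ell^2}T^n\alpha,\qquad r=\varepsilon T^{\ell^2}\alpha,\qquad\text{so that}\qquad\varepsilon\alpha=-\Delta g+r.\tag{1}$$

Put $\varepsilon_\ell=K^3/(\ell\sqrt{\log\ell})$. Then $\varepsilon_\ell\le\varepsilon\le3\varepsilon_\ell$. Let $g^0,r^0$ be the fields in (1) with $\varepsilon_\ell$ in place of $\varepsilon$. This rounding serves only to make $\Omega_0$ independent of $\varepsilon$.

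All errors will be measured by
$$R_x=1+K^{18}|g^0_x|+\ell^2|r^0_x|+\sum_{b\ni x}\operatorname{dist}\big(\ell|\nabla_bg^0|,[K,K^6]\big),\qquad\mathcal R(U)=\sum_{x\in U}R_x^2\ge|U| .$$
For every site $x$ and edge $b\ni x$, the definition gives
$$K-R_x\le\ell|\nabla_bg|\le3(K^6+R_x),\qquad|g_x|\le3K^{-18}R_x,\qquad|r_x|\le3\ell^{-2}R_x.\tag{2}$$

**Lemma 3.** *For every finite $U\subset\mathbb Z^2$,*
$$\mathbb P\big(\mathcal R(U)>C_1|U|\big)\le\exp\big(-cK^{-42}|U|\,\ell^{-2}\log\ell\big).$$

*Proof.* On $[-\pi,\pi]^2$, the Fourier multiplier of $-\Delta$ is $\lambda(k)=\sum_i(2-2\cos k_i)\asymp|k|^2$. That of $T$ is $1-\lambda/8\in[0,1]$. The map $\alpha\mapsto g^0/\varepsilon_\ell$ therefore has multiplier
$$m(k)=\frac18\sum_{0\le n<\ell^2}(1-\lambda/8)^n=\frac{1-(1-\lambda/8)^{\ell^2}}{\lambda}\asymp\frac1{|k|^2+\ell^{-2}} .$$
The multiplier of $\alpha\mapsto\ell^2r^0/\varepsilon_\ell$ lies between $0$ and $8m$.

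We have $\int m^2\le C\ell^2$ and $\int\lambda m^2\asymp\log\ell$. By Plancherel's identity and lattice symmetry,
$$\mathbb E(g^0_x)^2+\mathbb E(\ell^2r^0_x)^2\le\frac{CK^6}{\log\ell},\qquad\mathbb EZ^2\asymp K^6\quad\text{for }Z=\ell\nabla_bg^0 .$$
Since $Z$ is a centred Gaussian,
$$\mathbb E\operatorname{dist}(|Z|,[K,K^6])^2\le K^2\,\mathbb P(|Z|<K)+K^{-12}\,\mathbb EZ^4\le C .$$
As $\log\ell\ge K^{42}$, it follows that $\mathbb ER_x^2\le C$. Hence $Y=\mathcal R(U)^{1/2}$ has mean at most $C|U|^{1/2}$.

The variable $Y$ is a function of finitely many $\alpha_x$. Both $m$ and $\ell\sqrt\lambda\,m$ are at most $C\ell^2$, so its Euclidean Lipschitz constant satisfies
$$\operatorname{Lip}(Y)\le CK^{18}\varepsilon_\ell\ell^2=CK^{21}\ell/\sqrt{\log\ell}.$$
Now apply the Gaussian concentration inequality $\mathbb P(Y>\mathbb EY+t)\le e^{-t^2/(2\operatorname{Lip}(Y)^2)}$ [BLM, Theorem 5.6] with $t=|U|^{1/2}$. ∎

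Sections 3–5 hold for every realization of $\alpha$ and use only (1) and (2).

## 3. Low energy implies local order

Set
$$D_b(\sigma)=|\nabla_b\sigma-(\nabla_bg)e_2|^2$$
if $b$ meets $\Lambda$, and $D_b=0$ otherwise. Write $D_U=\sum_{b\subset U}D_b$. Since $v$ vanishes off $\Lambda$, equation (1) and summation by parts give
$$H(\sigma)=\frac12\sum_bD_b(\sigma)-\sum_xr_xv_x+\text{a term independent of }\sigma.\tag{3}$$

**Lemma 4.** *For every square $Q$ of side $3\ell$ and every configuration $\sigma$,*
$$\min_{s=\pm1}\sum_{x\in Q}|\sigma_x-se_1|^2\le\frac{C_2}K\big(\ell^2D_Q(\sigma)+\mathcal R(Q)\big).$$

*Proof.* Let $b=\{x,y\}$ meet $\Lambda$. Take the scalar product of $\nabla_b\sigma-(\nabla_bg)e_2$ with $\sigma_x+\sigma_y$, which is orthogonal to $\nabla_b\sigma$. This gives
$$|\nabla_bg|\,|v_x+v_y|\le2\sqrt{D_b}.$$
Also $|\nabla_bu|\le\sqrt{D_b}$ and $|v_x-v_y|\le\sqrt{D_b}+|\nabla_bg|$. By (2) and $K^7\le\ell$,
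$$K|v_x+v_y|\le2\ell\sqrt{D_b}+2R_x,\qquad K|v_x-v_y|\le\ell\sqrt{D_b}+6R_x .$$
Therefore
$$W_b:=\ell^2(\nabla_bu)^2+K^2(v_x^2+v_y^2)\le C(\ell^2D_b+R_x^2).$$
This also holds if $b$ misses $\Lambda$, because then $W_b=0$. So it suffices to bound the minimum by $CW/K$, where $W=\sum_{b\subset Q}W_b$.

Put $f_x=(3u_x-u_x^3)/2$. Then
$$\nabla_bf=\tfrac14\nabla_bu\,\big(3v_x^2+3v_y^2+(\nabla_bu)^2\big),\qquad\text{so}\qquad K\ell|\nabla_bf|\le CW_b .$$
Let $\bar f$ be the mean of $f$ on $Q$. Joining each pair of sites by a horizontal and then a vertical segment gives the Poincaré inequality
$$\sum_{x\in Q}|f_x-\bar f|\le C\ell\sum_{b\subset Q}|\nabla_bf|\le CW/K .$$

Let $s_x,s\in\{\pm1\}$ be the signs of $u_x$ and $\bar f$. Since $u_x^2\le|u_x|\le|f_x|\le1$, both $u_x$ and $f_x$ are within $v_x^2$ of $s_x$. Moreover $|s-\bar f|\le|s_x-\bar f|$. Hence
$$\tfrac12|\sigma_x-se_1|^2=|u_x-s|\le v_x^2+2|s_x-\bar f|\le3v_x^2+2|f_x-\bar f| .$$
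Sum over $Q$ and use $\sum_{x\in Q}v_x^2\le W/K^2$. ∎

## 4. Lowering the energy by convex interpolation

Parametrize the right half circle by $\Phi(t)=(\sqrt{1-t^2},t)$, $t\in[-1,1]$. The identity $2\sqrt{pq}=\inf_{\kappa>0}(\kappa^2p+\kappa^{-2}q)$, with $p=1-s^2$ and $q=1-t^2$, gives
$$|\Phi(s)-\Phi(t)|^2=\sup_{\kappa>0}\big[(\kappa s-t/\kappa)^2-(\kappa-1/\kappa)^2\big].\tag{4}$$
So **the left side is a convex function of $(s,t)\in[-1,1]^2$**.

We also note that
$$|\Phi(s)-\Phi(t)|\le2|s-t|\qquad\text{if }|s|\le1,\ |t|\le\tfrac12.\tag{5}$$
Indeed, $|\sqrt{1-s^2}-\sqrt{1-t^2}|\le|s^2-t^2|/\sqrt{1-t^2}\le\sqrt3\,|s-t|$.

We first build a reference configuration of low energy by truncating $g$.

**Lemma 5.** *There is a function $\gamma:\mathbb Z^2\to[-\frac12,\frac12]$, vanishing off $\Lambda$, such that $\rho=\Phi(\gamma)$ satisfies $\ell^2D_U(\rho)\le C\mathcal R(U)$ for every finite union of blocks $U$.*

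*Proof.* Let $\tau=K^{-12}$ and $h_x=\min\{\tau,\operatorname{dist}(x,\Lambda^c)/\ell\}$. Define $\gamma_x=\max\{-h_x,\min\{g_x,h_x\}\}$. For $b\ni x$,
$$\ell|\nabla_b\gamma|\le\max\{\ell|\nabla_bg|,1\}\le3(K^6+R_x),\qquad\big|\nabla_b\sqrt{1-\gamma^2}\big|\le2\tau|\nabla_b\gamma| .$$

Let $X$ be the set of $x\in U$ with $|g_x|>\tau$ or $1\le\operatorname{dist}(x,\Lambda^c)\le\tau\ell$. Suppose $b\subset U$ meets $\Lambda$ but not $X$. Since $\tau\ell\ge1$, both ends of $b$ lie in $\Lambda$, and $\gamma=g$ at both. Consequently, for all $b=\{x,y\}\subset U$,
$$\ell^2D_b(\rho)\le C\big(\tau^2+\mathbf 1_{\{b\cap X\ne\varnothing\}}\big)(K^{12}+R_x^2).$$
Summing gives $\ell^2D_U(\rho)\le C\mathcal R(U)+CK^{12}|X|$.

For each block $B$, the set $\Lambda\cap B$ is a rectangle or is empty. So at most $4\tau|B|$ of its sites are within $\tau\ell$ of $\Lambda^c$. By (2),
$$|X|\le4\tau|U|+\tau^{-2}\sum_{x\in U}g_x^2\le13K^{-12}\mathcal R(U).\qquad∎$$

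Fix a finite union of blocks $U$, and define
$$\eta_x=\Big(1-\frac{\operatorname{dist}(x,U)}\ell\Big)_+^2,\qquad V=\{x\in\Lambda:\eta_x>0\},\qquad F=\sum_{b=\{x,y\}}\max\{\eta_x,\eta_y\}\,D_b .$$
Note that $F\ge D_U$. Let $A$ be the event that $u_x\ge0$ for all $x\in U^+$.

**Lemma 6.** *For every $\sigma\in A$ there is a configuration $\sigma'$, equal to $\sigma$ off $V$, with*
$$H(\sigma')\le H(\sigma)-\tfrac12F(\sigma)+C\ell^{-2}\mathcal R(U^+).$$

*Proof.* On $U^+$ put
$$v'=(1-\eta)v+\eta\gamma,\qquad\sigma'=\Phi(v').$$
Elsewhere put $\sigma'=\sigma$. We have $\sigma=\Phi(v)$ on $U^+$ and $v=\gamma=0$ off $\Lambda$. Hence $\sigma'=\sigma$ off $V$.

Consider an edge $b=\{x,y\}$ meeting $\Lambda$, with $\eta_x\ge\eta_y$ and $\eta_x>0$. Such an edge lies in $U^+$. No other edge changes its energy or contributes to $F$. Put
$$q=1-\eta_y/\eta_x\in[0,1],\qquad w=\gamma_y+q(v_y-\gamma_y)\in[-1,1].$$
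Then
$$(v'_x,v'_y)=(1-\eta_x)(v_x,v_y)+\eta_x(\gamma_x,w).$$
The function $G(s,t)=|\Phi(t)-\Phi(s)-(g_y-g_x)e_2|^2$ differs from (4) by an affine function, so it is convex. Thus
$$D_b(\sigma')\le(1-\eta_x)D_b(\sigma)+\eta_xG(\gamma_x,w).$$

By (5), $|\Phi(w)-\Phi(\gamma_y)|\le3q$, so $G(\gamma_x,w)\le2D_b(\rho)+18q^2$. Also
$$\eta_xq^2=\frac{(\eta_x-\eta_y)^2}{\eta_x}\le4(\sqrt{\eta_x}-\sqrt{\eta_y})^2\le4\ell^{-2}.$$
Altogether,
$$D_b(\sigma')\le(1-\eta_x)D_b(\sigma)+2D_b(\rho)+72\ell^{-2}.$$
Sum over these edges and apply Lemma 5 to $U^+$. By (2), the term $\sum_xr_xv_x$ in (3) changes by at most $6\ell^{-2}\mathcal R(U^+)$. ∎

## 5. Large energy is unlikely

**Proposition 7.** *For $\beta\ge\ell^2$ and every finite union of blocks $U$,*
$$\mu\big(\ell^2D_U\ge C_3\mathcal R(U^+)\big)\le e^{-|U|}.$$

*Proof.* Keep $\eta,V,F,A$ as above, and put $E=\beta\ell^{-2}\mathcal R(U^+)$. Then $E\ge\mathcal R(U^+)\ge|U^+|$. We show that
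$$\langle e^{\beta F/4}\rangle\le e^{CE}.\tag{6}$$
Since $F\ge D_U$, Markov's inequality then gives the proposition with $C_3=4(C+1)$.

*Step 1: reduction to $A$.* Consider the probability measure proportional to $e^{\beta F/4}\mu$, and condition on all the $v_x$. Write $u_x=s_x|u_x|$, where $s_x=1$ off $\Lambda$.

For $b=\{x,y\}$ meeting $\Lambda$, the energy $D_b$ equals $-2|u_x||u_y|s_xs_y$ plus a function of $v$. By (3), its coefficient in $-\beta H+\beta F/4$ is negative. The signs therefore have weight $\exp(\sum_bJ_bs_xs_y)$ with all $J_b\ge0$.

Expanding the exponential shows that every product of signs has nonnegative mean. This is Griffiths' first inequality [G]. Hence the conditional mean of $\mathbf 1_A=\prod_{x\in U^+}\frac{1+s_x}2$ is at least $2^{-|U^+|}$, and
$$\langle e^{\beta F/4}\rangle\le2^{|U^+|}\langle\mathbf 1_Ae^{\beta F/4}\rangle.\tag{7}$$

Now fix the spins off $V$. Let $H_*$ be the minimum of $H$ over all $\sigma_V\in(\mathbb S^1)^V$.

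*Step 2: an upper bound.* By Lemma 6, $\beta H\ge\beta H_*+\beta F/2-CE$ on $A$. So
$$\int\mathbf 1_Ae^{-\beta H+\beta F/4}\,d\sigma_V\le e^{-\beta H_*+CE}\int e^{-\beta F/4}\,d\sigma_V .$$

Bound $F$ from below by keeping, for each $x\in V$, only the edge from $x$ to its right neighbour, with weight $\eta_x$. Integrate the spins from left to right. When its turn comes, $\sigma_x$ occurs in just one remaining factor. This factor has the form $\exp(-\frac14\beta\eta_x|\sigma_x-p|^2)$ with $p\in\mathbb R^2$.

If $p'$ is a point of $\mathbb S^1$ nearest to $p$, then $|\sigma_x-p|\ge\frac12|\sigma_x-p'|$. So the integral of the factor is at most $C(\beta\eta_x)^{-1/2}$, uniformly in $p$.

For $1\le j<\ell$, at most $C|U|/\ell$ sites lie at distance $j$ from $U$. Therefore
$$\sum_{x\in V}\log\eta_x^{-1/2}\le\frac{C|U|}\ell\sum_{j=1}^{\ell-1}\log\frac\ell{\ell-j}\le C|U| .$$
We conclude that
$$\int\mathbf 1_Ae^{-\beta H+\beta F/4}\,d\sigma_V\le\beta^{-|V|/2}e^{-\beta H_*+CE}.\tag{8}$$

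*Step 3: a lower bound.* By (1) and (2), $\varepsilon|\alpha_x|\le CR_x$. Rotate the spins of a minimizer by angles $(\theta_x)_{x\in V}$. The first derivatives of $H$ vanish at the minimizer, so Taylor's formula gives
$$H\le H_*+C\sum_{x\in V}R_x\theta_x^2 .$$
Restricting the integral to $|\theta_x|\le\beta^{-1/2}$ yields
$$\int e^{-\beta H}\,d\sigma_V\ge\beta^{-|V|/2}e^{-\beta H_*-CE}.\tag{9}$$

Divide (8) by (9) and average over the spins off $V$. This gives $\langle\mathbf 1_Ae^{\beta F/4}\rangle\le e^{CE}$. Together with (7), it proves (6). ∎

## 6. Proof of Theorem 2

Fix an integer $K\ge2$ with
$$K>225\,C_1C_2(C_3+1)/\zeta.\tag{10}$$

**Contours.** The blocks form a copy of $\mathbb Z^2$. A set of blocks is *$\ast$-connected* if it is connected when diagonal steps are allowed. A *contour for $B$* is a finite $\ast$-connected set $S$ of blocks that meets every nearest-neighbour path of blocks from $B$ to infinity. For example, $\{B\}$ is a contour for $B$. We identify $S$ with the union of its blocks, so $|S|$ counts sites and $|S^{++}|\le25|S|$.

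A contour with $n$ blocks meets both horizontal half-lines from $B$, so it lies within block distance $n$ of $B$. It can be traversed by a walk of at most $2n$ steps. Hence there are at most $C^n$ such contours.

**Dirty blocks.** Call $B$ *dirty* if some contour $S$ for $B$ satisfies
$$\mathcal R(S^{++})>C_1|S^{++}|,\tag{11}$$
and *clean* otherwise. Let $2a=cK^{-42}$, with $c$ from Lemma 3. For small $\varepsilon$ and all $n\ge1$, that lemma gives
$$\mathbb P\big(\text{some contour for $B$ with at least $n$ blocks satisfies (11)}\big)\le\sum_{k\ge n}C^k\ell^{-2ak}\le\ell^{-an}.\tag{12}$$
The case $n=1$ is (i).

**Signs of blocks.** Given $\sigma$, say that a block $B$ *has sign* $s\in\{\pm1\}$ if
$$\sum_{x\in B^+}|\sigma_x-se_1|^2\le\zeta|B| .$$
Call $B$ *bad* if it has no sign.

If $B$ and $B'$ are equal or adjacent, then $B\subset B^+\cap B'^+$. Since $|\sigma_x-e_1|^2+|\sigma_x+e_1|^2=4$, they cannot have opposite signs. By the boundary condition, all but finitely many blocks have sign $+1$.

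We claim that if $B$ does not have sign $+1$, then some contour for $B$ consists of bad blocks. If $B$ is bad, take $\{B\}$. Otherwise $B$ lies in a finite nearest-neighbour cluster of blocks of sign $-1$. Take the exterior boundary of this cluster, that is, the adjacent blocks that can be joined to infinity by a nearest-neighbour path avoiding the cluster. These blocks are bad, and every path from $B$ to infinity meets one of them. They form a contour, because the exterior boundary of a finite connected subset of $\mathbb Z^d$, $d\ge2$, is $\ast$-connected [T].

**The Peierls sum.** Let $B$ be clean and let $S$ be a contour for $B$, so that $\mathcal R(S^{++})\le25C_1|S|$. Suppose all blocks $B'$ of $S$ are bad. Summing Lemma 4 over the squares $B'^+$ gives
$$\zeta|S|\le\frac{9C_2}K\big(\ell^2D_{S^+}+\mathcal R(S^{++})\big).$$
By (10), this forces $\ell^2D_{S^+}\ge C_3\mathcal R(S^{++})$. By Proposition 7 with $U=S^+$, that event has probability at most $e^{-|S|}$. Therefore, for small $\varepsilon$,
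$$\mu(B\text{ does not have sign }+1)\le\sum_{n\ge1}C^ne^{-n|B|}\le\zeta .$$

The sum $\sum_{x\in B}|\sigma_x-e_1|^2$ is at most $\zeta|B|$ when $B$ has sign $+1$, and it is always at most $4|B|$. This proves (ii). ∎

## 7. Proof of Theorem 1

Apply Theorem 2 with $\zeta=\xi^2/20$. For small $\varepsilon$ we have $\ell\asymp K^3\varepsilon^{-1}|\log\varepsilon|^{-1/2}$, and so $1\le L/\ell\le|\log\varepsilon|$. Both lengths are powers of two. Hence $\ell$ divides $L$, and every $\Lambda_N$ is admissible.

Let $\mathbb D=\mathbb D_\omega$ be the union of the $L$-blocks that contain a dirty $\ell$-block.

**Part (b).** Take $\beta_0=\ell^2$, or $\beta_0=L^2$ if a value independent of $\xi$ is wanted. If $Q_L(z)$ misses $\mathbb D$, it is covered by at most four $L$-blocks, all made of clean $\ell$-blocks. By Jensen's inequality and (ii),
$$|\langle M_z\rangle-e_1|^2\le L^{-2}\sum_{x\in Q_L(z)}\langle|\sigma_x-e_1|^2\rangle\le20\zeta=\xi^2 .$$

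**Part (a).** The probability $p=\mathbb P(x\in\mathbb D)$ does not depend on $x$. For small $\varepsilon$, (i) gives
$$p\le(L/\ell)^2\ell^{-a}<\varepsilon^{a/2}\le e^{-|\log\varepsilon|^{1/2}}.$$
It remains to check the law of large numbers.

Restrict (11) to contours with fewer than $n$ blocks. By (12), this changes the event $\{x\in\mathbb D\}$ on a set of probability at most $(L/\ell)^2\ell^{-an}$. The modified event depends only on the $\alpha_y$ within distance $C(L+n\ell+\ell^2)$ of $x$. So the indicators $\mathbf 1_{\{x\in\mathbb D\}}$ have exponentially decaying covariances. In particular, $\operatorname{Var}|\mathbb D\cap X|\le C_{K,\ell,L}|X|$ for every finite set $X$.

Enumerate $\mathbb Z^2$ so that each $\Lambda_N$ is an initial segment. By Chebyshev's inequality and the Borel–Cantelli lemma, the proportion of the first $k^2$ sites that lie in $\mathbb D$ tends to $p$ almost surely. Since $(k+1)^2/k^2\to1$, it follows that
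$$|\mathbb D\cap\Lambda_N|/|\Lambda_N|\to p\qquad\text{almost surely.}$$

Finally, $\mathbb D$ depends on $\xi$ and $\varepsilon$ only through the integers $(K,\ell,L)$. Let $\Omega_0$ be the intersection of the corresponding countably many almost sure events. On $\Omega_0$, part (a) holds for all $\varepsilon<\varepsilon_0(\xi)$ simultaneously. ∎

## 8. Higher dimensions

**Theorem 8.** *On $\mathbb Z^d$ with $d\ge3$, Theorem 2 holds with $\ell$ the least power of two such that $\varepsilon\ell\ge K^3$, and with (i) replaced by $\mathbb P(B\text{ is dirty})\le\exp(-a\ell^{d-2})$. Rectangles are replaced by boxes, and all constants may depend on $d$.*

*Proof.* In Section 2 replace $8$ by $4d$, take $\varepsilon_\ell=K^3/\ell$, and assume $\ell\ge K^{42}$. Then (1) and (2) still hold.

Now $\int m^2\le C\ell$ and $\int\lambda m^2\asymp1$. So again $\mathbb EZ^2\asymp K^6$ and $\mathbb ER_x^2\le C$, while $\operatorname{Lip}(Y)\le CK^{21}\ell$. Lemma 3 therefore holds with right side $\exp(-cK^{-42}|U|\ell^{-2})$.

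Since $|B|=\ell^d$, the bound in (12) becomes $\exp(-an\ell^{d-2})$. Elsewhere in Sections 3–6 the dimension enters only through constants. In particular, the counts $4\tau$, $9$ and $25$ become $2d\tau$, $3^d$ and $5^d$, and $225$ in (10) becomes $15^d$. ∎
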